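\documentclass{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\pr}{pr}
\newcommand{\s}{\mathbf s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

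\begin{document}

\title{The Poles of Doubling Zeta Integrals in Algebraic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the module generated by the doubling zeta integrals of any smooth representation of a $p$-adic classical group, over any commutative $\mathbb Z[1/\sqrt p]$-algebra. It is spanned by matrix coefficients of inverse Hecke polynomials on Jacquet modules. This determines all common denominators of the integrals and gives a necessary and sufficient condition for rationality. For families satisfying Schur's lemma we obtain a denominator whose degree depends only on the group. This degree is optimal for split groups and for all inner forms of $\GL_n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$. Local $L$-factors of complex representations arise as generators of fractional ideals spanned by zeta integrals. For general linear groups, M\'inguez \cite{Mi} and Kurinczuk--Matringe \cite{KM} studied these ideals in characteristic $\ell\neq p$, and Moss \cite{Mo} proved the rationality of zeta integrals over noetherian rings. For classical groups, Girsch \cite{Gi1} carried the doubling method of Piatetski-Shapiro and Rallis \cite{PSR} over to such rings. In this generality the fractional ideal need not be principal, so it has to take the place of the $L$-factor. The purpose of this article is to compute it.

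To keep the introduction short we take $G=\Symp_{2r}(F)$ and write $q$ for the residue cardinality of $F$. The text treats all groups considered in \cite{Gi1}. Let $A$ be a commutative $\mathbb Z[1/\sqrt p]$-algebra, $(\pi,V)$ a smooth $A[G]$-module and $\omega\colon F^\times\to A^\times$ a smooth character. The doubling method uses a degenerate principal series $I(X,\omega)$ of $\Symp_{4r}(F)\supseteq G\times G$, in which $X$ plays the role of $q^{-s}$. For $f\in I(X,\omega)$, $v\in V$ and $\lambda$ in the contragredient $\widetilde V$ one forms the Laurent series
\[
Z(f)v=\int_Gf(g,1)\pi(g)v\,dg\in V((X)),\qquad Z(f,v,\lambda)=\lambda(Z(f)v)\in A((X)).
\]
Let $\cZ(V,\omega)$ be the $A[X^{\pm1}]$-module spanned by the $Z(f,v,\lambda)$. We call $Q\in A[X^{\pm1}]$ a \emph{denominator} of $V$ if $Q\cdot Z(f)v$ is a Laurent polynomial for all $f$ and $v$. Let $S$ be the set of Laurent polynomials whose highest and lowest coefficients are units.

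\begin{theorem}[Girsch, Theorem 5.1 in \cite{Gi1}]\label{old}
Suppose that $A$ is noetherian, that $V$ is finitely generated, and that $V$ and its Jacquet modules are admissible. Then $Q\cdot\cZ(V,\omega)\subseteq A[X^{\pm1}]$ for some $Q\in S$.
\end{theorem}

The hypothesis on Jacquet modules has since been shown to be automatic \cite[Corollary 1.5]{DHKM}, and Girsch has proved an analogue for twisted doubling integrals \cite{Gi2}. In both papers $Q$ comes from integrality relations for central elements of Levi subgroups. It is only an upper bound for the poles, and its degree depends on $V$.

Our main result is an equality, with no hypothesis on $A$ or $V$. For $0\le j\le r$ let $V_j$ be the normalized Jacquet module of $V$ for the Levi subgroup $\GL_j(F)\times\Symp_{2r-2j}(F)$, twisted by $\omega\circ\det$. Let $V_j^\natural\subseteq V_j$ be the image of integration over $\GL_j(\cO_F)$. If $A\supseteq\mathbb Q$ this is the module of $\GL_j(\cO_F)$-fixed vectors; in general it can be smaller. The usual Hecke operators $T_1,\dots,T_j$ act on $V_j^\natural$, and we put
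\[
H_j(X)=\sum_{i=0}^j(-1)^iq^{i(i-1-j)/2}\,T_iX^i .
\]

\begin{theorem}[Zeta integrals, Theorems \ref{main} and \ref{den}]\label{intmain}
For every $A$ and every smooth $A[G]$-module $V$, the module $\cZ(V,\omega)$ is spanned by the series
\[
\mu\bigl(H_j(X)^{-1}w\bigr),\qquad 0\le j\le r,\quad w\in V_j^\natural,\quad \mu\in\widetilde{V_j}.
\]
A Laurent polynomial $Q$ is a denominator of $V$ if and only if, for every $j$, it is divisible by $H_j$ over the Hecke algebra acting on $V_j^\natural$.
\end{theorem}

For the proof we use coordinates near each $(G\times G)$-orbit in the Lagrangian Grassmannian, in the spirit of the local structure theorem of Brion--Luna--Vust. The slice transverse to the $j$-th orbit is the matrix algebra $M_j(F)$. Modulo sections supported on larger orbits, any section can be replaced by one which on this slice is the characteristic function of an arbitrarily small lattice. On such a lattice Casselman's asymptotic formula \cite{Ca} holds exactly, and Tamagawa's identity \cite{Ta} evaluates the integral.

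All the $V_j$ can contribute poles. Nevertheless $V_1$ alone decides rationality.

\begin{theorem}[Rationality, Theorem \ref{crit}]\label{intcrit}
A smooth $A[G]$-module $V$ has a denominator in $S$ if and only if the operator $T_1$ on $V_1^\natural$ is annihilated by an element of $S$. If $Q(q^{1/2}T_1^{-1})=0$ on $V_1^\natural$, then $Q(X)Q(q^{-1}X)\cdots Q(q^{1-r}X)$ is a denominator of $V$.
\end{theorem}

This is proved by Gaussian elimination in $M_j(\cO_F)$. Finally we combine Theorem \ref{intmain} with the excursion operators of Fargues--Scholze \cite{FS,Sc} to bound the degree.

\begin{theorem}[Degree, Theorem \ref{degree} and Proposition \ref{sharp}]\label{intdeg}
If $\End_{A[G]}(V)=A$, then $V$ has a denominator in $S$ of degree $2r$, given by a characteristic polynomial of Frobenius. The number $2r$ cannot be lowered.
\end{theorem}

For a general classical group we show that our degree bound is optimal if the form is hyperbolic, if the group is split, or if it is $\GL_n(D)$. In the remaining cases we only show that it exceeds the optimum by at most $6$.

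The exact results on poles that we know of concern representations over fields. Yamana \cite{Ya} computed the greatest common divisor of the complex doubling integrals over the larger space of good sections, which we do not consider here. Droschl \cite{Dr1,Dr2} computed modular and complex Godement--Jacquet $L$-factors by means of derivatives. That poles come from boundary orbits goes back to \cite{PSR} and underlies \cite{Gi1}. Theorem \ref{intmain} may also be compared with the description of Rankin--Selberg $L$-factors through derivatives in \cite{CPS}.

Sections \ref{secnot} and \ref{secgroups} contain what we need on Hecke polynomials and Jacquet modules. Section \ref{secdoubling} recalls the doubling integral and introduces the coordinates. Theorems \ref{intmain}, \ref{intcrit} and \ref{intdeg} are proved in Sections \ref{secmain}, \ref{secrat} and \ref{secdeg}.

\section{Notation and Preliminaries}\label{secnot}

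Put $R=\mathbb Z[1/\sqrt p]\subseteq\mathbb C$ and let $A$ be any commutative $R$-algebra. Let $E/F$ be a finite extension with residue cardinality $q_E$, and let $D$ be a central division algebra of dimension $d^2$ over $E$. Its maximal order is $\cO_D$, and $\Pi$ is a uniformizer with $\Pi^d\in E$. From now on $q=q_E^d$ is the residue cardinality of $D$.

Haar measures are normalized so that open pro-$p$ subgroups have volume a power of $p$. They are then unique up to a unit of $R$. For a pro-$p$ group $K$ we write $e_K$ for the projection onto $K$-fixed vectors. An $A$-linear map from a smooth representation to an $A$-module $C$ is \emph{smooth} if it is invariant under an open subgroup. We write $C((X))=C[[X]][X^{-1}]$, and integrals with values in $C((X))$ are taken coefficient by coefficient. The degree of a Laurent polynomial is the difference of its highest and lowest exponents.

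\subsection{Hecke Polynomials}
Let $B=M_j(D)$, $\cO_B=M_j(\cO_D)$ and $K_B=\cO_B^\times$. For $x\in B^\times$ put $\val x=\val_E(\Nrd x)$ and $\|x\|=q^{-j\val x}$. The spherical Hecke algebra $\cH_B$ over $A$ acts on the $K_B$-fixed vectors of a smooth $A[B^\times]$-module $(\sigma,\cV)$ by
\[
[K_BxK_B]w=\sum_{yK_B\subseteq K_BxK_B}\sigma(y)w .
\]
Let $T_i$ be the double coset of $\diag(\Pi,\dots,\Pi,1,\dots,1)$ with $i$ entries $\Pi$. By Tamagawa \cite{Ta} we have $\cH_B=A[T_1,\dots,T_{j-1},T_j^{\pm1}]$ and
\[
\sum_{K_BxK_B\subseteq\cO_B\cap B^\times}[K_BxK_B]\,\|x\|^{1/2}X^{\val x}=H_B(X)^{-1},\qquad
H_B(X)=\sum_{i=0}^j(-1)^iq^{i(i-1-j)/2}T_iX^i .
\]
On the spherical vector of the normalized induction of unramified characters $\Pi\mapsto t_i$ of $D^\times$, the polynomial $H_B$ acts as $\prod_i(1-q^{-1/2}t_iX)$.

We use the same notation when $B$ is a product of matrix algebras over $D$ or $D^{\mathrm{op}}$. Then $\Nrd$, $\|\cdot\|$ and $H_B$ are the products over the factors. For $B=0$ the group $B^\times$ is trivial and $H_B=1$.

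Put
\[
\cN=\int_{K_B}\sigma(k)\,dk,\qquad \cV^\natural=\cN\cV .
\]
We have $[K_BxK_B]\cN w=\int_{K_BxK_B}\sigma(y)w\,d^\times y$, and splitting the domain into cosets $K_By$ shows that this lies in $\cV^\natural$. Thus $\cH_B$ acts on $\cV^\natural$. For $t\in\mathbb Z$ and $w\in\cV$, Tamagawa's identity gives
\begin{equation}\label{tam}
\int_{p^t\cO_B\cap B^\times}\sigma(x)w\,\|x\|^{1/2}X^{\val x}\,d^\times x=c_t\,\sigma(p^t)H_B^{-1}\cN w,\qquad c_t\in R[X^{\pm1}]^\times .
\end{equation}

The leading and constant coefficients of $H_B$ are units. So each $Q\in A[X^{\pm1}]$ can be written as $Q=H_BQ_1+Q_0$, where $Q_1\in\cH_B[X^{\pm1}]$ and $Q_0$ is an $\cH_B$-linear combination of the $X^i$ with $0\le i<\deg H_B$.

\begin{lemma}\label{div}
The following are equivalent.
\begin{enumerate}
\item $QH_B^{-1}w$ is a Laurent polynomial for all $w\in\cV^\natural$.
\item $H_B$ divides $Q$ in $\overline{\cH}[X^{\pm1}]$, where $\overline\cH$ is the image of $\cH_B$ in $\End_A(\cV^\natural)$.
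\end{enumerate}
In this case we say that \emph{$H_B$ divides $Q$ on $\cV^\natural$}.
\end{lemma}

\begin{proof}
Clearly (2) implies (1). Assume (1). For $w\in\cV^\natural$ the power series $y=Q_0H_B^{-1}w$ is then a polynomial, and $H_By=Q_0w$ involves only exponents less than $\deg H_B$. As the leading coefficient of $H_B$ is invertible, $y=0$. Hence $Q_0$ kills $\cV^\natural$.
\end{proof}

\section{Classical Groups}\label{secgroups}

Let $W$ be a right $D$-vector space of dimension $n$ with a form $h$, and let $G$ be its isometry group. As in \cite[Section 3]{Gi1} there are two cases.
\begin{itemize}
\item[(I)] $D$ is $F$, a quadratic extension $E$ of $F$, or the quaternion division algebra over $F$, with its standard involution $y\mapsto\bar y$. The form $h$ is nondegenerate and $\epsilon$-hermitian, $\epsilon=\pm1$, of Witt index $r$. Adjoints are denoted by $\dagger$.
\item[(II)] $D$ is any central division algebra over $E=F$ and $h=0$, so that $G=\GL_n(D)$. Here we put $r=n$.
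\end{itemize}

\subsection{Splittings}
A \emph{splitting} $\s$ is a decomposition $W=U\oplus W_0\oplus U'$. In case (I) we require that $U$ and $U'$ be totally isotropic and orthogonal to $W_0$. Zero summands are allowed, and we put $|\s|=\dim U+\dim U'$. The stabilizer of the flag $U\subseteq U\oplus W_0$ is $MN$, where $M$ preserves the three summands and $N$ is the unipotent radical. Let $\overline N$ be the opposite unipotent radical, $\delta_\s$ the modulus of the adjoint action of $M$ on $N$, and $G_0$ the isometry group of $W_0$.

In case (II) let $B=B_\s$ be the algebra of pairs $x=(a,b)\in\End_D(U)\times\End_D(U')^{\mathrm{op}}$. In case (I) let it be the subalgebra where $b=a^\dagger$, identified with $\End_D(U)$ through $a$. After a choice of bases Section \ref{secnot} applies to $B$, and we write $H_\s=H_B$. We embed $B^\times$ in $G$ by $x\mapsto\diag(a,1,b^{-1})$, so that $M=B^\times\times G_0$. We call $\s$ \emph{minimal} if $B$ is a division algebra. Up to conjugacy there is at most one minimal splitting in case (I), and there are two in case (II).

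Put $\rho=n$ in case (II). In case (I) put $\rho=n-1+2\eta$, where $\eta=\dim_F\{y\in D\mid\bar y=-\epsilon y\}/\dim_FD$. Then
\begin{equation}\label{modulus}
\delta_\s(x)\,\|x\|=q^{-\rho\val x}\qquad(x\in B^\times).
\end{equation}
Indeed, write $\nu(a)=q^{-\val a}$. In case (II) we have $\delta_\s(x)=\nu(a)^{n-\dim U}\nu(b)^{n-\dim U'}$. In case (I), with $j=\dim U$, the Lie algebra of $N$ is the sum of $\Hom_D(W_0,U)$ and the space of skew-adjoint maps $U'\to U$. These contribute $\nu(a)^{n-2j}$ and $\nu(a)^{j-1+2\eta}$, as one checks on scalars $a\in F^\times$.

\subsection{Jacquet Modules}
Fix a smooth character $\omega\colon E^\times\to A^\times$ and a smooth $A[G]$-module $(\pi,V)$. Let $V_\s$ be the module of $N$-coinvariants and $\pr\colon V\to V_\s$, $v\mapsto\bar v$, the projection. We keep the letter $\pi$ for the unnormalized action of $M$ on $V_\s$. On both $V$ and $V_\s$ we put
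\[
\sigma(x)=\omega(\Nrd x)\,\delta_\s(x)^{-1/2}\,\pi(x)\qquad(x\in B^\times),
\]
and we form $V_\s^\natural$ with respect to $\sigma$.

We will use second adjointness \cite[Corollary 1.3]{DHKM}: for a connected reductive group and any $\mathbb Z[1/p]$-algebra of coefficients, the Jacquet functor is, up to twist, right adjoint to induction from the opposite parabolic subgroup. Hence $V\mapsto V_\s$ commutes with products in the categories of smooth representations. For disconnected $G$ this follows by restriction to the neutral component, which is open and contains $N$.

Let $K$ be an open pro-$p$ subgroup of $G$ with an Iwahori decomposition $K=K_NK_MK_{\overline N}$. Such subgroups form a basis of neighbourhoods of $1$. The next result is Casselman's asymptotic formula in the form given to it by Bernstein's stabilization theorem. We include a proof for our coefficients.

\begin{proposition}\label{asym}
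There is a neighbourhood $\Omega$ of $0$ in $B$ with the following property. Let $C$ be an $A$-module. For every $K$-invariant linear map $\lambda\colon V\to C$ there is a $K_M$-invariant linear map $\mu\colon V_\s\to C$, and for every such $\mu$ there is such a $\lambda$, with
\[
\lambda(\sigma(x)v)=\mu(\sigma(x)\bar v)\qquad\text{for all }v\in V^K,\ x\in\Omega\cap B^\times .
\]
\end{proposition}

\begin{proof}
Call $x\in B^\times$ positive if $xK_Nx^{-1}\subseteq K_N$ and $x^{-1}K_{\overline N}x\subseteq K_{\overline N}$. These conjugations multiply the off-diagonal blocks by $a$, by $b$ or by both, so every $x$ near $0$ is positive. Fix $t>0$ such that $z=p^t\in B^\times$ is positive, and let $T=e_K\pi(z)$ on $V^K$. For $v\in V^K$ and positive $x$, the identity $e_K=e_{K_N}e_{K_M}e_{K_{\overline N}}$ gives
\begin{equation}\label{pos}
\pr(e_K\pi(x)v)=e_{K_M}\pi(x)\bar v,\qquad T^ie_K\pi(x)v=e_K\pi(z^ix)v\quad(i\geq0).
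\end{equation}
If $\mu$ is given, we may therefore take $\lambda=\mu\circ\pr\circ e_K$.

For the other direction we use two facts valid for every smooth module.
\begin{enumerate}
\item[(a)] If $v\in V^K$ and $\bar v=0$, then $T^iv=0$ for large $i$. Indeed $e_{N_0}v=0$ for some compact open subgroup $N_0\subseteq N$, and $z^iN_0z^{-i}\subseteq K_N$ for large $i$.
\item[(b)] If $w\in V_\s^{K_M}$, then $\pi(z^i)w\in\pr(V^K)$ for large $i$. Indeed, if $v$ is a $K_M$-fixed lift of $w$, then $\pi(z^i)v$ is fixed by $K_{\overline N}$ for large $i$, and $e_K\pi(z^i)v$ lifts $\pi(z^i)w$.
\end{enumerate}
Apply them to the product of countably many copies of $V$, whose Jacquet module is the product of the Jacquet modules. By (a), every sequence in $V^K\cap\ker\pr$ is killed by a single power of $T$. So some $T^c$ kills $V^K\cap\ker\pr$. By (b) for the sequence $(\pi(z^{-i})w)_{i\ge0}$, every $w\in V_\s^{K_M}$ lies in $\pr(V^K)$.

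Given $\lambda$, the rule $\mu(\pi(z^c)\bar v)=\lambda(T^cv)$ for $v\in V^K$ thus defines $\mu$ on $V_\s^{K_M}$. Extend it to $V_\s$ through $e_{K_M}$. By \eqref{pos} the required identity holds whenever $z^{-c}x$ is positive.
\end{proof}

\section{The Doubling Method}\label{secdoubling}

Let $G^\Box\supseteq G\times G$ be the isometry group of $W^\Box=W\oplus W$ with the form $h\oplus(-h)$. Let $P$ be the stabilizer of the diagonal $W^\triangle$. For $g\in P$ put $\Delta(g)=\Nrd(g|W^\triangle)$ in case (I), and $\Delta(g)=\Nrd(g|W^\triangle)\Nrd(g|W^\Box/W^\triangle)^{-1}$ in case (II). Our groups act on the left; with this choice of $\Delta$ the zeta integrals are Laurent series in $X$, as in \cite{Gi1}. The computation that gave \eqref{modulus} shows that $\delta_P=q^{-\rho\val_E\Delta}$. Put
\[
\chi(e)=\omega(e)\,(q^{-\rho/2}X)^{\val_Ee}\qquad(e\in E^\times).
\]
The normalized induction $I(X,\omega)$ consists of the locally constant functions $f\colon G^\Box\to A[X^{\pm1}]$ with $f(g'g)=\chi(\Delta(g'))f(g)$ for $g'\in P$.

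The map $g\mapsto g^{-1}W^\triangle$ identifies $P\backslash G^\Box$ with the compact space $\cY$ of totally isotropic subspaces of $W^\Box$ of dimension $n$. We regard the support of $f$ as a compact open subset of $\cY$. The element $(g,1)$ corresponds to the graph $\Gamma_g=\{(w,gw)\mid w\in W\}$. For $L\in\cY$ put
\[
|L|=\dim (L\cap(W\oplus0))+\dim (L\cap(0\oplus W)).
\]

\subsection{The Doubling Zeta Integral}
For $f\in I(X,\omega)$, the coefficient of $X^i$ in $f(g,1)$ has compact support on $G$ and vanishes for $i\ll0$. This is shown in \cite[Section 4]{Gi1}, and it can also be read off from Lemmas \ref{chart} and \ref{sections} below. For $v\in V$ and a smooth map $\lambda\colon V\to C$ we can therefore set
\[
Z(f)v=\int_Gf(g,1)\pi(g)v\,dg\in V((X)),\qquad Z(f,v,\lambda)=\lambda(Z(f)v)\in C((X)).
\]
If $f'$ is the right translate of $f$ by $(g_1,g_2)$, a change of variables gives
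\begin{equation}\label{equiv}
Z(f')\pi(g_1)v=\chi(\Delta(g_2,g_2))\,\pi(g_2)Z(f)v .
\end{equation}
In particular, all coefficients of $Z(f)v$ are fixed by one open subgroup of $G$.

\begin{definition}
We write $\cZ(V,\omega;C)$ for the $A[X^{\pm1}]$-submodule of $C((X))$ spanned by all $Z(f,v,\lambda)$, and $\cZ(V,\omega)=\cZ(V,\omega;A)$. A \emph{denominator} of $V$ is an element $Q\in A[X^{\pm1}]$ with $Q\cdot Z(f)v\in V[X^{\pm1}]$ for all $f$ and $v$.
\end{definition}

\begin{remark}
A denominator of $V$ is one of every subquotient, and it satisfies $Q\cdot\cZ(V,\omega)\subseteq A[X^{\pm1}]$. Suppose that $A$ is noetherian and $V$ is admissible. Then the modules $\Hom_A(V^K,A)$ are finitely generated, so this inclusion holds if and only if $Q$ is a denominator of $V/\bigcap_{\lambda\in\widetilde V}\ker\lambda$.
\end{remark}

\subsection{Coordinates on $P\backslash G^\Box$}
Fix a splitting $\s$. For $u\in N$, $x=(a,b)\in B$, $g_0\in G_0$ and $\bar u\in\overline N$, let $L(u,x,g_0,\bar u)$ be the image of the injective map
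\begin{equation}\label{frame}
\phi=\bigl(\bar u^{-1}\diag(1,1,b),\ u\diag(a,g_0,1)\bigr)\colon W\to W\oplus W .
\end{equation}

\begin{lemma}\label{chart}\leavevmode
\begin{enumerate}
\item We have $|L(u,x,g_0,\bar u)|=\dim\ker a+\dim\ker b$. This subspace is the graph of an automorphism if and only if $x\in B^\times$, and it is then $\Gamma_{uxg_0\bar u}$.
\item The map $L$ is a homeomorphism from $N\times B\times G_0\times\overline N$ onto an open subset $\cY_\s$ of $\cY$.
\item Every $L'\in\cY$ has a $(G\times G)$-translate in some $\cY_\s$ with $|\s|=|L'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{frame}.

For (2) suppose first that we are in case (II), and write
\[
\bar u^{-1}=\begin{pmatrix}1&&\\ \alpha&1&\\ \beta&\gamma&1\end{pmatrix},\qquad
u=\begin{pmatrix}1&\alpha'&\beta'\\ &1&\gamma'\\ &&1\end{pmatrix}.
\]
Let $(\xi_1,\xi_2,\xi_3)$ and $(\zeta_1,\zeta_2,\zeta_3)$ be the components in the two copies of $U\oplus W_0\oplus U'$. The image of $\phi$ is given by
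\[
\begin{pmatrix}\zeta_1\\ \zeta_2\\ \xi_3\end{pmatrix}=
\begin{pmatrix}a-\alpha'g_0\alpha&\alpha'g_0&\beta'\\ -g_0\alpha&g_0&\gamma'\\ \beta-\gamma\alpha&\gamma&b\end{pmatrix}
\begin{pmatrix}\xi_1\\ \xi_2\\ \zeta_3\end{pmatrix}.
\]
Every block matrix with invertible middle entry has this form for a unique $(u,x,g_0,\bar u)$, which depends continuously on the matrix. So $L$ is a homeomorphism onto an open subset of a standard chart of the Grassmannian.

In case (I) apply this to $\GL_D(W)$ and the same splitting. The set $\cY$ is the fixed locus of the continuous involution $L'\mapsto L'^\perp$ of the Grassmannian. This involution sends $\Gamma_g$ to $\Gamma_{g^*}$, where $g^*=(g^\dagger)^{-1}$. Hence
\[
L(u,(a,b),g_0,\bar u)^\perp=L(u^*,(b^\dagger,a^\dagger),g_0^*,\bar u^*)
\]
for invertible $a$ and $b$, and by continuity for all $a$ and $b$. Taking fixed points proves (2).

The orbit of $L'$ is determined by the two dimensions whose sum is $|L'|$, and in case (I) they are equal \cite[Lemma 2.1 and Section 4]{PSR}. So the orbit contains $L(1,0,1,1)$ for a splitting with these dimensions. This proves (3).
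\end{proof}

\begin{lemma}\label{sections}
There is a linear, support-preserving bijection $f\mapsto\Phi$ from the elements of $I(X,\omega)$ supported in $\cY_\s$ onto $C_c^\infty(N\times B\times G_0\times\overline N,A[X^{\pm1}])$ such that
\[
f(uxg_0\bar u,1)=\chi(\Nrd x)\,\Phi(u,x,g_0,\bar u)\qquad(x\in B^\times).
\]
\end{lemma}

\begin{proof}
As $\cY$ is compact and totally disconnected, local sections glue to a continuous map $\varsigma\colon\cY\to G^\Box$ with $\varsigma(L)L=W^\triangle$. The map $f\mapsto f\circ\varsigma$ identifies $I(X,\omega)$ with the locally constant functions on $\cY$.

Let $\iota\colon W\to W^\triangle$ be the diagonal map. On $\cY_\s$ we have $\varsigma(L)\phi=\iota\circ c(L)$ for a continuous map $c\colon\cY_\s\to\GL_D(W)$. Let $g=uxg_0\bar u$ and $L=\Gamma_g$, and write $(g,1)=g'\varsigma(L)$ with $g'\in P$. By \eqref{frame} we have $(g,1)\phi=\iota\circ u\diag(a,g_0,1)$. Hence
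\[
\Nrd(g'|W^\triangle)=\Nrd(a)\Nrd(g_0)\Nrd(c(L))^{-1}.
\]
In case (II) we also have $\Delta(g')=\Nrd(g'|W^\triangle)^2\Nrd(g')^{-1}$ and
\[
\Nrd(g')=\Nrd(a)\Nrd(g_0)\Nrd(b)^{-1}\Nrd(\varsigma(L))^{-1}.
\]
So in both cases $\Delta(g')=\Nrd(x)\,e(L)$, where $e$ is a continuous $E^\times$-valued function on the whole of $\cY_\s$. Take $\Phi=(\chi\circ e)\cdot(f\circ\varsigma)$.
\end{proof}

On $NM\overline N$ we have $dg=\delta_\s(m)^{-1}du\,dm\,d\bar u$ for suitably normalized measures. For $f$ supported in $\cY_\s$, Lemma \ref{sections} and \eqref{modulus} therefore give
\begin{equation}\label{local}
Z(f,v,\lambda)=\int\Phi(u,x,g_0,\bar u)\,\lambda\bigl(\pi(u)\sigma(x)\pi(g_0\bar u)v\bigr)\,\|x\|^{1/2}X^{\val x}\,\delta_\s(g_0)^{-1}\,du\,d^\times x\,dg_0\,d\bar u .
\end{equation}

\section{Computation of the doubling zeta integrals}\label{secmain}

We can now determine the module of zeta integrals and the ideal of denominators.

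\begin{theorem}\label{main}
Let $V$ be a smooth $A[G]$-module and $C$ an $A$-module. Then $\cZ(V,\omega;C)$ is spanned over $A[X^{\pm1}]$ by the series $\mu(H_\s^{-1}w)$, where $\s$ is a splitting, $w\in V_\s^\natural$ and $\mu\colon V_\s\to C$ is smooth for $M$. Each of these series is itself a zeta integral.
\end{theorem}

\begin{theorem}\label{den}
An element $Q\in A[X^{\pm1}]$ is a denominator of $V$ if and only if $H_\s$ divides $Q$ on $V_\s^\natural$ for every splitting $\s$.
\end{theorem}

Conjugate splittings give the same series and the same conditions, so only finitely many $\s$ are needed.

\subsection{Proof of Theorem \ref{main}}
We first realize $\mu(H_\s^{-1}w)$ as a zeta integral. Write $w=\cN\bar v$. Choose $K$ as in Proposition \ref{asym} such that $K$ fixes $v$ and $K_M$ fixes $\mu$, and choose $t$ with $p^t\cO_B\subseteq\Omega$. Since $p^t\in B^\times$ is central in $M$, the map $\mu'=\mu\circ\sigma(p^{-t})$ is $K_M$-invariant. Let $\lambda$ correspond to $\mu'$ under Proposition \ref{asym}. Let $f$ be the section for which $\Phi$ is the characteristic function of
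\[
K_N\times p^t\cO_B\times(K\cap G_0)\times K_{\overline N}.
\]
By \eqref{local} and \eqref{tam}, the integral $Z(f,v,\lambda)$ is a unit of $R[X^{\pm1}]$ times
\[
\mu'\bigl(\sigma(p^t)H_\s^{-1}\cN\bar v\bigr)=\mu(H_\s^{-1}w).
\]
The unit can be absorbed into $f$.

Conversely, let $\cZ'$ be the span of these series. We show by induction on $m\ge-1$ that $Z(f,v,\lambda)\in\cZ'$ for all $v$ and $\lambda$ whenever $|L|\le m$ on the support of $f$. For $m=-1$ we have $f=0$.

Let $m\geq0$. By Lemma \ref{chart}, the support of $f$ is a finite disjoint union of compact open sets, each contained in a translate of some $\cY_\s$ with $|\s|\le m$. By linearity and \eqref{equiv} we may assume that $f$ is supported in one such $\cY_\s$. Let $\Phi$ be the corresponding function. For $t\in\mathbb Z$ let $f_t$ correspond to
\[
\Phi_t(u,x,g_0,\bar u)=\Phi(u,0,g_0,\bar u)\,\mathbf 1_{p^t\cO_B}(x).
\]
The function $\Phi-\Phi_t$ vanishes where $x=0$. By Lemma \ref{chart}(1) we have $|L|<|\s|\le m$ on the support of $f-f_t$. Hence $Z(f-f_t,v,\lambda)\in\cZ'$ for every $t$, and we are free to choose $t$ in terms of $v$ and $\lambda$.

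The function $\Phi(u,0,g_0,\bar u)$ has compact support, and $\lambda\circ\pi(u)$ and $\pi(g_0\bar u)v$ are locally constant in $(u,g_0,\bar u)$. So \eqref{local} becomes a finite sum
\[
Z(f_t,v,\lambda)=\sum_i\kappa_i\int_{p^t\cO_B\cap B^\times}\lambda_i(\sigma(x)v_i)\,\|x\|^{1/2}X^{\val x}\,d^\times x ,
\]
in which $\kappa_i\in A[X^{\pm1}]$, the vectors $v_i$ and the smooth maps $\lambda_i$ do not depend on $t$. Choose $K$ fixing all $v_i$ and $\lambda_i$. Let $\mu_i$ correspond to $\lambda_i$ under Proposition \ref{asym}, and take $t$ with $p^t\cO_B\subseteq\Omega$. Then \eqref{tam} gives
\[
Z(f_t,v,\lambda)=c_t\sum_i\kappa_i\,\mu_i\bigl(H_\s^{-1}\cN\sigma(p^t)\bar v_i\bigr)\in\cZ' .
\]
This completes the induction. \qed

\subsection{Proof of Theorem \ref{den}}
The element $Q$ is a denominator if and only if $Q\cdot\cZ(V,\omega;C)\subseteq C[X^{\pm1}]$ for every $C$. For the nontrivial implication take $C=V$ and $\lambda=e_K$, where $K$ fixes $Z(f)v$. By Theorem \ref{main} the condition says that $\mu(QH_\s^{-1}w)$ is a Laurent polynomial for all $C$, $\s$, $w$ and $\mu$.

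The coefficients of $QH_\s^{-1}w$ are fixed by $K_B$ and by the stabilizer of $w$ in $G_0$. Taking $C=V_\s$ and $\mu=e_{K_M}$ with $K_M$ small, we see that the condition holds if and only if every $QH_\s^{-1}w$ is a Laurent polynomial. Now apply Lemma \ref{div}. \qed

\begin{example}\label{trivial}
Let $G=\Symp_{2r}(F)$, $\omega=1$, and let $V=A$ be the trivial representation. For $\dim U=j$ we have $V_\s^\natural=\prod_{i=1}^j(q^i-1)A$, and \eqref{modulus} with $\rho=2r+1$ gives the Satake parameters. We obtain
\[
\cZ(A,1)=\sum_{j=0}^rA[X^{\pm1}]\prod_{i=1}^j\frac{q^i-1}{1-q^{r+\frac12-i}X}.
\]
For $A=R$, $r=1$ and $q>2$ this module is not principal. For $A=\mathbb C$ the smallest denominator is $\prod_{i=1}^r(1-q^{r+1/2-i}X)$. For a field in which $q$ has finite order $e$, it is the product of the first $\min(r,e-1)$ of these factors.
\end{example}

\section{Rationality of the doubling zeta integral}\label{secrat}

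For $Q\in A[X^{\pm1}]$ put $Q^{[m]}(X)=\prod_{i=0}^{m-1}Q(q^{-i}X)$. If $\s$ is minimal, then $H_\s$ acts on $V_\s^\natural$ as $1-q^{-1/2}\sigma(\Pi)X$. So it divides $Q$ there if and only if
\begin{equation}\label{root}
Q\bigl(q^{1/2}\sigma(\Pi)^{-1}\bigr)=0\quad\text{on }V_\s^\natural .
\end{equation}

\begin{theorem}\label{crit}
Let $V$ be a smooth $A[G]$-module.
\begin{enumerate}
\item Suppose that $Q$ satisfies \eqref{root} for all minimal $\s$. Then $Q^{[r]}$ is a denominator of $V$ in case \textup{(I)}, and $(Q^{[n]})^2$ is one in case \textup{(II)}.
\item $V$ has a denominator in $S$ if and only if, for each minimal $\s$, the operator $\sigma(\Pi)$ on $V_\s^\natural$ is annihilated by an element of $S$.
\item All $Z(f)v$ are Laurent polynomials if and only if $V_\s^\natural=0$ for each minimal $\s$.
\end{enumerate}
\end{theorem}

Example \ref{trivial} shows that all $r$ factors of $Q^{[r]}$ can be needed. The theorem rests on the following lemma.

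\begin{lemma}\label{gauss}
Let $B=M_j(D)$ and let $(\sigma,\cV)$ be a smooth $A[B^\times]$-module. Let $(\sigma_1,\cV_1)$ be its normalized Jacquet module for the stabilizer of a line in $D^j$, viewed as a module for the factor $D^\times$ acting on that line. If $Q(q^{1/2}\sigma_1(\Pi)^{-1})=0$ on $\cV_1^\natural$, then $H_B$ divides $Q^{[j]}$ on $\cV^\natural$.
\end{lemma}

\begin{proof}
Put $Y=q^{j/2}X$ and give $\cO_D$ additive volume $1$. For $0\le m\le j$ embed $\GL_m(D)$ in the lower right corner of $\GL_j(D)$ and put
\[
I_m=\int_{M_m(\cO_D)\cap\GL_m(D)}\sigma(a)Y^{\val a}\,da,\qquad
C_m=\left\{\begin{pmatrix}1_{j-m}&0\\ y&1_m\end{pmatrix}\ \middle|\ y\equiv0\bmod\Pi\right\},
\]
where $da$ is the additive measure. We claim that
\begin{equation}\label{claim}
Q^{[m]}e_{C_m}I_mw\in\cV[X^{\pm1}]\qquad\text{for all }w\in\cV .
\end{equation}
For $m=j$ this is the lemma, since $C_j$ is trivial and $I_j$ is a unit times $H_B^{-1}\cN$. For $m=0$ it is clear. Let $m\ge1$ and $k=j-m+1$.

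Sort the matrices $a$ by the first row $i$ in which the first column attains its minimal valuation. Let $s_i$ be the cyclic permutation matrix that moves the top row to position $i$. Then we can write uniquely
\[
a=s_i\begin{pmatrix}t&y\\ ct&a'+cy\end{pmatrix}
=s_i\begin{pmatrix}1&\\ c&1\end{pmatrix}\begin{pmatrix}1&\\ &a'\end{pmatrix}\begin{pmatrix}1&y\\ &1\end{pmatrix}\begin{pmatrix}t&\\ &1\end{pmatrix}.
\]
Here $t\in\cO_D\setminus\{0\}$, $y\in\cO_D^{m-1}$, $a'\in M_{m-1}(\cO_D)\cap\GL_{m-1}(D)$ and $c\in(\Pi\cO_D)^{i-1}\times\cO_D^{m-i}$ are arbitrary. Moreover $da=q^{(1-m)\val t}\,dc\,da'\,dy\,dt$. Let $L_i$ and $N_1$ be the groups formed by the lower and the upper unipotent factors. With $t$ placed at position $(k,k)$ we get
\[
I_m=\sum_{i=1}^mq^{1-i}\sigma(s_i)\,e_{L_i}I_{m-1}\,e_{N_1}J,\qquad J=\int_{\cO_D\setminus\{0\}}\sigma(t)(q^{1-m}Y)^{\val t}\,dt .
\]

Write $C_m=C'\times C''$, where $C'$ has its off-diagonal entries in row $k$ and $C''$ in the later rows. The group $\GL_m(\cO_D)$ normalizes $C_m$, and $C'$ commutes with $\GL_{m-1}(D)$. The abelian group $L_iC''$ contains $C_{m-1}\supseteq C''$, so $e_{L_i}e_{C''}=e_{L_i}e_{C_{m-1}}$. Therefore
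\begin{equation}\label{rec}
e_{C_m}I_m=\sum_{i=1}^mq^{1-i}\sigma(s_i)\,e_{L_i}\,\bigl(e_{C_{m-1}}I_{m-1}\bigr)\bigl(e_{C'N_1}J\bigr).
\end{equation}

Let $N'$ be the unipotent radical of the stabilizer of the $k$-th coordinate line. Its elements have their off-diagonal entries in row $k$, and $C'N_1$ is a compact open subgroup of it. Identify $\cV_1$ with $\cV_{N'}$, and lift $\sigma_1$ to $\cV$ by $\sigma_1(t)=q^{(j-1)\val(t)/2}\sigma(t)$. With $X'=q^{1-m}X$ and $\cN_1=\int_{\cO_D^\times}\sigma(t)\,dt$ we have
\[
J=\sum_{l\ge0}\bigl(q^{-1/2}X'\sigma_1(\Pi)\bigr)^l\cN_1 .
\]
For large $l$, the coefficient of $X'^l$ in $Q(X')Jw$ is thus $q^{-l/2}\sigma_1(\Pi)^lw'$, where $w'=Q(q^{1/2}\sigma_1(\Pi)^{-1})\cN_1w$. By hypothesis $w'$ maps to zero in $\cV_{N'}$, so its average over some compact open subgroup of $N'$ vanishes. Conjugation by $\Pi^l$ shrinks that subgroup into $C'N_1$. Hence $e_{C'N_1}\sigma_1(\Pi)^lw'=0$ for large $l$, and $Q(q^{1-m}X)\,e_{C'N_1}Jw$ is a Laurent polynomial. Apply \eqref{claim} for $m-1$ to its coefficients. By \eqref{rec} this gives \eqref{claim} for $m$.
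\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $\s$ be any splitting and let $B'$ be a simple factor of $B_\s$, consisting of $j\times j$ matrices. By transitivity of Jacquet functors, the module $\cV_1$ attached to the action of $B'^\times$ on $V_\s$ is a quotient of $V_{\s'}$ for a minimal $\s'$. The normalizations agree by \eqref{modulus}. Hence $\cV_1^\natural$ is a quotient of $V_{\s'}^\natural$. Lemma \ref{gauss}, for $D$ or $D^{\mathrm{op}}$, shows that $Q^{[j]}H_{B'}^{-1}\cN_{B'}$ preserves $V_\s[X^{\pm1}]$. The operator $H_\s^{-1}\cN$ is the product of the $H_{B'}^{-1}\cN_{B'}$ over the simple factors, and $j\le r$. So (1) follows from Theorem \ref{den}.

By Theorem \ref{den} every denominator satisfies \eqref{root}. The set $S$ is stable under products and under the substitutions $X\mapsto cX^{\pm1}$ with $c\in A^\times$. Together with (1) this gives (2). Taking $Q=1$ gives (3).
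\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{old}, the algebra $\End_{A[M]}(V_\s)$ is finite over $A$ and contains $\sigma(\Pi)^{\pm d}$. So the condition in (2) holds, and we recover that theorem.
\end{remark}

\section{The Degree of the Denominator}\label{secdeg}

Put $n_G=2nd$ in case (II), $n_G=n-1$ for odd orthogonal groups, and $n_G=nd$ otherwise. We construct a denominator of degree $n_G$ with coefficients in the Bernstein centre. The use of excursion operators at a Frobenius element follows \cite{DHKM}; compare also \cite{HM} on the Galois side.

\subsection{A Universal Denominator}
For the group $G'$ of $F$-points of a connected reductive group, let $\mathfrak Z(G')$ be the centre of the category of smooth $R[G']$-modules. It embeds in the complex Bernstein centre, so its elements are determined by their values on irreducible complex representations \cite{Be}. We quote the following facts.
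\begin{enumerate}
\item[(F1)] Every irreducible complex representation $\tau$ of $G'$ has a semisimple parameter $\varphi_\tau$. It is compatible with isomorphisms, products, Weil restriction and passage to subquotients of normalized parabolic inductions \cite[Theorem I.9.6]{FS}, \cite[Theorem 1.1]{Sc}. For inner forms of general linear groups it is the semisimplification of the usual parameter \cite[Theorem 1.0.3]{HKW}.
\item[(F2)] Let $w$ lie in the Weil group $\mathcal W_F$, and let $\alpha$ be a $\widehat{G'}$-invariant regular function on $\widehat{G'}\rtimes w$ defined over $\mathbb Z$. Then some element of $\mathfrak Z(G')$ acts on each $\tau$ by $\alpha(\varphi_\tau(w))$.
\end{enumerate}
The element in (F2) is an excursion operator. It is constructed over $\mathbb Z_\ell\otimes R$ for each $\ell\ne p$ in \cite[Chapter IX]{FS}. By \cite[Theorem 1.2]{Sc} these operators come from a single element over $\mathbb Q(\sqrt p)$, which is then defined over $R$.

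Let $G^\circ$ be the neutral component of $G$. Its dual group $\widehat G$ is $\SO_{nd+1}$, $\Symp_{n-1}$, $\SO_{nd}$ or $\GL_{nd}$. For unitary groups we use that $G$ becomes $\GL_E(W)$ over $E$. Let $\Std$ be the standard representation of $\widehat G\rtimes\mathcal W_E$ in case (I), and the sum of the standard representation and its dual in case (II). Fix $\mathrm{Fr}\in\mathcal W_E$ whose image under the reciprocity map is a uniformizer $\varpi$.

Consider the polynomial $\det(1-T\Std(g))$ on $\widehat G\rtimes\mathrm{Fr}$. If $\widehat G=\SO_{nd+1}$ it is divisible by $1-T$, and we remove this factor. By (F2) we obtain $\mathbf c(T)\in\mathfrak Z(G^\circ)[T]$ of degree $n_G$, with constant term $1$ and invertible leading coefficient. By (F1) it is invariant under conjugation by $G$, since the outer automorphism of $\SO_n$ preserves characteristic polynomials. So its coefficients act on every smooth $A[G]$-module by $G$-endomorphisms. Put
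\[
Q^{\mathrm{univ}}(X)=\mathbf c\bigl(q_E^{-1/2}\omega(\varpi)X\bigr).
\]

\begin{theorem}\label{degree}
For every smooth $A[G]$-module $V$ we have $Q^{\mathrm{univ}}\cdot Z(f)v\in V[X^{\pm1}]$ for all $f$ and $v$. In particular, if $\End_{A[G]}(V)=A$, then $V$ has a denominator in $S$ of degree $n_G$.
\end{theorem}

\begin{proof}
View $V$ as a module over the commutative ring $A\otimes_R R'$, where $R'$ is generated by the coefficients of $\mathbf c$. By Theorem \ref{den} and Lemma \ref{div} we must show that $Q^{\mathrm{univ}}H_\s^{-1}w$ is a Laurent polynomial for every $\s$ and every $w\in V_\s^\natural$.

Let $M^\circ=M\cap G^\circ$. On the dual group of $M^\circ$, the representation $\Std$ contains as direct summands the standard representations for the simple factors of $B$ and the one for $G_0$. By (F2) the restricted polynomial gives a product $\mathbf c_B\mathbf c'$. Here $\mathbf c'\in\mathfrak Z(M^\circ)[T]$, and $\mathbf c_B\in\mathfrak Z(B^\times)[T]$ acts on an irreducible $\tau$ by $\det(1-T\varphi_\tau(\mathrm{Fr}))$. The factor $1-T$, if one was removed, is taken from the summand for $G_0$.

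By (F1) and the description of the centre in \cite{Be}, the action of $\mathbf c$ on any complex representation induces the action of $\mathbf c_B\mathbf c'$ on its normalized Jacquet module. The same then holds for $C_c^\infty(G^\circ,R)$, whose Jacquet module $C_c^\infty(N\backslash G^\circ,R)$ is torsion free. Every smooth module is a quotient of a sum of copies of $C_c^\infty(G^\circ,R)$, so it holds for $V$.

It remains to treat $Q_B=\mathbf c_B(q_E^{-1/2}\omega(\varpi)X)$. Let $\sigma$ be a smooth $A[B^\times]$-module, and let $Q_B$ act through $\sigma\otimes(\omega\circ\Nrd)^{-1}$. We claim that $Q_B$ acts on $\sigma^{K_B}$ as a multiple of $H_B$.

The character $\omega$ factors through the tautological character with values in $\Lambda=R[E^\times/E_0]$, for some compact open subgroup $E_0$. So we may assume that $A=\Lambda$. The coefficients of $Q_B$ are endomorphisms of the functor $\sigma\mapsto\sigma^{K_B}$, which is represented by $\Lambda[B^\times/K_B]$. They are therefore given by elements of $\cH_B$. The ring $\cH_B$ is free and of finite type over $R$, and $\cH_B\otimes_R\mathbb C$ is reduced. Hence it suffices to show that the remainder of $Q_B$ modulo $H_B$ vanishes under every $R$-algebra homomorphism $\cH_B\to\mathbb C$.

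Such a homomorphism comes from a complex character $\omega$ and the spherical subquotient of a representation induced from unramified characters $\Pi\mapsto t_i$. The semisimple parameter of a character $\xi\circ\Nrd$ of $D^\times$ is $\bigoplus_{l=0}^{d-1}\xi|\cdot|_E^{(d-1)/2-l}$. So by (F1) the two polynomials specialize to
\[
Q_B=\prod_i\prod_{l=0}^{d-1}\bigl(1-q_E^{\,l}q^{-1/2}t_iX\bigr),\qquad H_B=\prod_i\bigl(1-q^{-1/2}t_iX\bigr).
\]
The second divides the first, which proves the claim and the theorem.
\end{proof}

\begin{remark}
The functional equation \cite[Theorem 7.1]{Gi1} assumes that the trace $V\otimes\widetilde V\to A$ is surjective and that $\Hom_G(V\otimes\widetilde V,A)\cong A$. The trace is then a basis of this module. So there is an $A$-algebra homomorphism $\psi\colon\End_{A[G]}(V)\to A$ with $\lambda(zv)=\psi(z)\lambda(v)$. Under these hypotheses too, an element of $S$ of degree $n_G$, namely $\psi(Q^{\mathrm{univ}})$, multiplies $\cZ(V,\omega)$ into $A[X^{\pm1}]$.
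\end{remark}

\subsection{Optimality}

\begin{proposition}\label{sharp}
Let $\omega=1$. For every $G$ there are a noetherian $R$-algebra $A$ and an admissible, finitely generated $A[G]$-module $V$ with $\End_{A[G]}(V)=A$, all of whose denominators in $S$ have degree at least $2rd$.
\end{proposition}

We have $n_G=2rd$ in case (II), for hyperbolic $h$, and for split odd orthogonal groups. Otherwise $n_G-2rd\le6$, by the classification of anisotropic forms over $F$.

\begin{proof}
We may assume $r\geq1$. Choose a prime $\ell\neq p$ and a character $\theta$ of $(\cO_D/\Pi\cO_D)^\times$ of $\ell$-power order with $d$ distinct conjugates under $\Pi$. For $d=1$ take $\theta=1$. For $d>1$ take $\theta$ of maximal $\ell$-power order, where $\ell\mid q_E+1$ if $d=2$, $\ell=3$ if $(q_E,d)=(2,6)$, and $\ell$ is a Zsigmondy prime divisor of $q_E^d-1$ otherwise.

Let $O$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_\ell$, with residue field $k$. For $t\in O^\times$ let $\tau_t$ and $\tau_t'$ be the $O[D^\times]$-modules induced from the characters of $\Pi^{d\mathbb Z}\times\cO_D^\times$ that send $\Pi^d$ to $t$ and restrict to $1$ and to $\theta$, respectively. Then $\tau_t=O[\Pi]/(\Pi^d-t)$, the module $\tau_t'$ is irreducible over $\overline{\mathbb Q}_\ell$, and $\tau_t\otimes k=\tau_t'\otimes k$.

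Choose $t_1,\dots,t_r\in O^\times$ such that the $2r$ elements $t_i^{\pm1}$ are distinct in $k$. The stabilizer of a maximal flag of totally isotropic subspaces has Levi factor $(D^\times)^r\times G_{\mathrm{an}}$ with $G_{\mathrm{an}}$ compact. Let $V^1$ and $V^2$ be the normalized inductions of $\bigotimes_i\tau_{t_i}\otimes1$ and $\bigotimes_i\tau'_{t_i}\otimes1$. Put $V=V^1$ if $d=1$, and otherwise
\[
V=\{(v_1,v_2)\in V^1\oplus V^2\mid v_1\text{ and }v_2\text{ have the same image in }V^1\otimes k=V^2\otimes k\}.
\]
This module is admissible. It is finitely generated because parabolic induction preserves finite generation \cite[Corollary 1.5]{DHKM}.

By the geometric lemma \cite[Theorem 5.2]{BZ} and the choice of the $t_i$, all endomorphisms of $V\otimes\overline{\mathbb Q}_\ell$ come from the inducing representation, which is semisimple and multiplicity free. So $A=\End_{O[G]}(V)$ is a commutative finite $O$-algebra, and $\End_{A[G]}(V)=A$. If $d=1$ then $A=O$. If $d>1$, each element of $A$ acts on $V^1$ and on $V^2$, on the latter by a scalar in $O$, and the two actions agree over $k$. In both cases $A$ acts on $V^1\otimes k$ through a homomorphism $A\to k$.

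Let $Q\in S$ be a denominator of $V$, hence of its quotient $V^1$, and let $\overline Q\neq0$ be its image in $k[X^{\pm1}]$. For minimal $\s$, the geometric lemma filters $V^1_\s$ by modules $O[\Pi]/(\Pi^d-t_i^{\pm1})$ tensored with nonzero free $O$-modules. All $2r$ values $t_i^{\pm1}$ occur as $\s$ varies. In particular $V^1_\s$ is torsion free and $K_B$ acts trivially on it, so $\cN$ is multiplication by a nonzero element of $O$. Thus \eqref{root} holds on all of $V^1_\s$, and therefore on $V^1_\s\otimes k$. It follows that $\overline Q$ is divisible by the $2r$ pairwise coprime polynomials $1-q^{-d/2}t_i^{\pm1}X^d$, and $\deg Q\ge2rd$.
\end{proof}

\end{document}
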